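# Subharmonics of Every Order and Chaos of a Single Rosensweig Peak: a Proof from the Navier–Stokes Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single peak of a viscous magnetic fluid is studied in a hexagonal cell with free-slip walls and a sinusoidally modulated vertical field. Near the Rosensweig threshold and for small viscosity, its height obeys an oscillator equation with memory that contains no adjustable parameter. We prove that every nondegenerate bounded solution of this equation is followed for all times by an exact solution of the free-surface Navier–Stokes and magnetostatic equations. Consequently the full equations have asymptotically stable responses of $N$ driving periods for every $N$, above an explicit threshold of the modulation. Arbitrarily many of these responses coexist with each other and with chaotic motions. Suitable parameters exist for every susceptibility.

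## 1. Introduction

The flat surface of a magnetic fluid loses its stability in a sufficiently strong vertical field and forms peaks [1,2]. Mahr and Rehberg [3] isolated one peak in a small vessel and modulated the field. They observed responses at two, three and many more driving periods, as well as irregular motion.

Explaining these observations is difficult because the flow, the surface and the field determine one another. The existing theories therefore replace the hydrodynamic equations by an oscillator. The oscillator of [3] has fitted coefficients and a cut-off. Lange, Langer and Engel [4] obtained the force from a half-ellipsoid. They assumed a mass proportional to the height and an inelastic impact at zero height, and found period doubling, trebling and higher periods numerically. Friedrichs and Engel [5] determined the shape variationally and reproduced the subharmonic response qualitatively. Malik and Singh [6] had earlier applied Melnikov's method to a small-amplitude equation for the modulated instability. Formal amplitude equations with viscosity were derived in [7].

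The rigorous results on the instability known to us concern static surfaces, for example [8,9]. For the related problem of a vertically vibrated viscous layer, a regime of stability of the flat state is proved in [10]. We know of no proof that the hydrodynamic equations of a magnetic fluid have higher subharmonic or chaotic solutions.

Such a proof is given here, without assumptions on the shape, the mass or the damping of the peak. The main obstacle is that the viscosity has to be small. The other surface modes then oscillate rapidly, but the lowest ones are damped on the same time scale as the peak, so the usual centre manifold reduction is not available. We use instead an estimate that is uniform in the ratio of the frequencies.

Section 2 formulates the problem, and Section 3 calculates the static force on the peak. Section 4 derives the equation of the peak, proves its validity (Theorem 1) and establishes the subharmonic and chaotic responses (Theorem 2). Section 5 summarizes the results and their limits.

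## 2. Model

An incompressible fluid of density $\rho$, surface tension $\sigma$ and constant susceptibility $\chi>0$ fills the region $z<\zeta(x,t)$, $x\in\mathbb R^2$, under the gravity $g_0$. These are the assumptions of [4], except that the fluid is viscous. Lengths are measured in units of $l=(\sigma/\rho g_0)^{1/2}$, times in $(l/g_0)^{1/2}$, and the kinematic viscosity $\nu$ in $(g_0l^3)^{1/2}$. The applied induction
$$B=B_0+\Delta B\cos\omega t$$
is measured in units of its critical value $[2\mu_0(\chi+1)(\chi+2)\sqrt{\rho\sigma g_0}]^{1/2}/\chi$. We put $\theta=\chi/(\chi+2)$.

Let $k_1,k_2,k_3$ be unit vectors with sum zero, and let
$$\varphi(x)=\sum_{i=1}^3\cos(k_i\cdot x).$$
All fields, including perturbations, are required to have the translation, rotation and reflection symmetries of $\varphi$. This describes one peak in a hexagonal cell. On its walls the normal velocity, the shear stress, the normal slope and the normal magnetic field vanish. Equivalently, it describes a hexagonal array of synchronous peaks.

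The height of the peak is $h=\zeta(0,t)$, and the cell average $\langle\zeta\rangle$ is zero. Let $\Lambda$ multiply the horizontal Fourier mode $k$ by $|k|$. The nonzero wave numbers are $1,\sqrt3,2,\dots$, and $\varphi$ spans the symmetric functions with $|k|=1$.

Above and below the surface the magnetic field is $H^\pm_\infty(e_z+\theta\nabla\Phi^\pm)$, where $H_\infty^\pm$ are its values for a flat surface. The potentials $\Phi^\pm$ are harmonic with decaying gradients. With $\mathbf N=(-\nabla\zeta,1)$, the magnetic boundary conditions at $z=\zeta$ are
$$(1+\theta)\Phi^+-(1-\theta)\Phi^-=-2\zeta,\qquad \mathbf N\cdot\nabla\Phi^+=\mathbf N\cdot\nabla\Phi^-. \tag{1}$$

The Kelvin force is a gradient and is absorbed into the pressure, together with gravity. What remains is the magnetic surface pressure $\tfrac12\mu_0\chi\,\mathbf H^+\!\cdot\mathbf H^-$ [2]. In our units it equals $B^2Q(\zeta)$ up to a spatial constant, where
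$$Q=\partial_z\Phi^++\partial_z\Phi^-+\theta\,\nabla\Phi^+\cdot\nabla\Phi^- .$$
Let $e(v)$ be the rate of strain, $n=\mathbf N/|\mathbf N|$ and $K=\operatorname{div}n$. The *full problem* is
$$
\begin{aligned}
&\partial_tv+v\cdot\nabla v=-\nabla p+\nu\Delta v,\quad \operatorname{div}v=0 &&(z<\zeta),\\
&\partial_t\zeta=v\cdot\mathbf N,\quad (p-2\nu e(v))n=P(\zeta)\,n &&(z=\zeta),\\
&P(\zeta)=\zeta+K-B^2Q(\zeta),
\end{aligned}\tag{2}
$$
with the fluid at rest at $z=-\infty$.

## 3. Static Peak

Let $X$ be the space of symmetric functions in $H^{7/2}$ with zero mean. The map $P:X\to H^{3/2}$ is analytic near $\zeta=0$, jointly with $\theta\in[0,1]$.

To see this, flatten the fluid domain by
$$\Sigma(x,z)=(x,z+\bar\zeta),\qquad \bar\zeta=e^{z\Lambda}\zeta,\qquad z<0. \tag{3}$$
Laplace's equation acquires a coefficient matrix whose difference from the identity is analytic in $\zeta$, with values in the algebra $H^3$. A Neumann series gives $\nabla\Phi\in H^3$ for Dirichlet data in $X$. Hence the Dirichlet–Neumann operator $G(\zeta):X\to H^{5/2}$ is analytic. Its expansion begins with [11]
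$$G(\zeta)=\Lambda+G_1(\zeta)+\dots,\qquad G_1(\zeta)g=-\operatorname{div}(\zeta\nabla g)-\Lambda(\zeta\Lambda g).$$
For $j=\mathbf N\cdot\nabla\Phi^\pm$, the conditions (1) become
$$\big[(1+\theta)G(-\zeta)^{-1}+(1-\theta)G(\zeta)^{-1}\big]j=2\zeta .$$
At $\zeta=0$ the bracket is $2\Lambda^{-1}$ for every $\theta$, which proves the claim.

To first order $\Phi^\pm=\mp e^{\mp z\Lambda}\zeta$, and to second order $j=\Lambda\zeta-\theta G_1(\zeta)\zeta$. Therefore
$$Q=2\Lambda\zeta+\theta Q_2(\zeta)+Q_3(\zeta;\theta)+O(\|\zeta\|^4),\qquad Q_2=-2G_1(\zeta)\zeta+(\Lambda\zeta)^2-|\nabla\zeta|^2. \tag{4}$$

We need the components of these terms along $\varphi$. With $\varphi'=\sum_{i<m}\cos((k_i-k_m)\cdot x)$ and $\varphi''=\sum_i\cos(2k_i\cdot x)$,
$$\varphi^2=\tfrac32+\varphi+\varphi'+\tfrac12\varphi'',\qquad |\nabla\varphi|^2=\tfrac32+\tfrac12(\varphi-\varphi'-\varphi'').$$
Thus $\langle\varphi^2\rangle=3/2$ and $\langle\varphi Q_2(\varphi)\rangle=3\langle\varphi^3-\varphi|\nabla\varphi|^2\rangle=9/4$.

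The cubic term is needed only at $\theta=0$. In that case (1) says that $\pm z+\Phi^\pm$ is the potential of a layer with constant density per projected area. Hence
$$Q=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R^2}\frac{\zeta(x)-\zeta(x+y)}{\big[|y|^2+(\zeta(x)-\zeta(x+y))^2\big]^{3/2}}\,dy .$$
Expansion and symmetrization in $y$ give
$$\langle\varphi Q_3(\varphi;0)\rangle=-\frac3{4\pi}\int\big\langle(\varphi(x)-\varphi(x+y))^4\big\rangle\,|y|^{-5}dy .$$
The average is a finite cosine sum in $y$ that vanishes to fourth order at $y=0$. Since
$$\int\big[\cos(k\cdot y)-1+\tfrac12(k\cdot y)^2\big]|y|^{-5}dy=\tfrac{2\pi}9|k|^3,$$
we obtain
$$\langle\varphi Q_3(\varphi;0)\rangle=\tfrac43\langle\varphi^4\rangle-\langle\varphi^2\Lambda^3\varphi^2\rangle=\tfrac{15}2-\tfrac92(1+\sqrt3).$$
The cubic part $K_3$ of the curvature gives $\langle\varphi K_3(\varphi)\rangle=-\frac12\langle|\nabla\varphi|^4\rangle=-27/16$.

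After division by $\langle\varphi^2\rangle$, the leading terms of the force on a surface $A\varphi$ are
$$4(B-1)A+\tfrac32\theta A^2-g_3A^3,\qquad g_3=3\sqrt3-\tfrac{25}8>0. \tag{5}$$
For small $\theta$ this is the known result of Gailitis [12], with a hysteresis of width $9\theta^2/(64g_3)$.

## 4. Oscillating Peak

### 4.1 Inertia and Damping

Equation (5) suggests a small parameter $\varepsilon$ and the scaling
$$\tau=\varepsilon t,\quad \omega=\varepsilon\Omega,\quad \nu=\varepsilon\delta,\quad B=1+\tfrac14\varepsilon^2(\mu+f\cos\Omega\tau),\quad \zeta=\alpha\eta,\quad\alpha=\varepsilon^2/\theta .$$
A dot denotes $\partial_\tau$, and $T=2\pi/\Omega$ is the driving period. Put $\beta=\varepsilon/\theta$, so that $\alpha=\beta\varepsilon$. We fix $\beta_0\ge0$ and require
$$\varepsilon_1=\varepsilon+|\beta-\beta_0|$$
to be small. The choice $\beta_0=0$ covers every fixed susceptibility. The choice $\beta_0>0$ covers the whole hysteresis loop of a weakly magnetizable fluid. Until the end of Section 4.2, the numbers $\mu,f,\Omega$ and $\delta>0$ are fixed, and constants may depend on them.

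**Fixed domain.** Following Beale [13], we write
$$v\circ\Sigma=\alpha\varepsilon\,\mathsf Au,\qquad \mathsf A=\nabla\Sigma/J,\qquad J=1+\partial_z\bar\zeta .$$
Then $\operatorname{div}u=0$, and the kinematic condition is exactly $\dot\eta=\Gamma u$, where $\Gamma u=u_3|_{z=0}$.

Let $V$ be the space of symmetric solenoidal $H^1$ fields on the cell below $z=0$. Let $V'$ be its dual with respect to the $L^2$ pairing $(\cdot,\cdot)$. Fields in $V$ have zero horizontal mean. By Korn's inequality, the form $(\mathcal S_0u,\psi)=2\int e(u):e(\psi)$ is therefore coercive on $V$. The adjoint of $\Gamma$ is $\Gamma^*g=\nabla e^{z\Lambda}g$, so $\Gamma\Gamma^*=\Lambda$. We also use the spaces $\mathcal V=\Lambda^{-2}V$ and $\mathcal W=\Lambda^{-2}V'$, which have two more horizontal derivatives.

Testing (2) with the transformed fields $\mathsf A\psi$ gives its weak form
$$\mathcal I(\zeta)\dot u+\delta\mathcal S(\zeta)u+\alpha\,\mathcal C(\zeta)[u,u]+\frac{\Gamma^*P(\zeta)}{\alpha\varepsilon^2}=0,\qquad \dot\eta=\Gamma u. \tag{6}$$
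Solutions are understood in this sense, with the regularity specified in Section 4.2. The operators are as follows.

- $\mathcal Iu=\Pi(J\mathsf A^T\mathsf Au)$, where $\Pi$ is the orthogonal projection onto solenoidal fields.
- $\mathcal S$ is the transformed viscous form, with $\mathcal S(0)=\mathcal S_0$.
- $\alpha(\mathcal C[u,u],\psi)=\int\big[J\dot{\mathsf A}u+(\alpha u\cdot\nabla-\dot{\bar\zeta}\partial_z)(\mathsf Au)\big]\cdot\mathsf A\psi$, with $\dot\zeta$ replaced by $\alpha\Gamma u$.

These operators depend analytically on small $\zeta\in X$, as bounded maps
$$\mathcal I:\mathcal W\to\mathcal W,\quad \mathcal I:\mathcal V\to\mathcal V,\quad \mathcal S:\mathcal V\to\mathcal W,\quad \mathcal C:\mathcal V\times\mathcal V\to\mathcal W. \tag{7}$$
Indeed, let $\mathcal A_\pm$ consist of the functions that lie, with their gradients, in $L^2_zH_x^{\pm2}$. Then $\mathcal A_\pm\subset L_z^\infty H_x^{\pm2}$. Since $H^2_x\cdot H_x^{\pm2}\subset H_x^{\pm2}$, the space $\mathcal A_+$ is an algebra that multiplies $\mathcal A_-$ and $L^2_zH_x^{\pm2}$ into themselves. The functions $\nabla\bar\zeta$, $u$ and $e^{z\Lambda}\Gamma u$ lie in $\mathcal A_+$, while test fields for $\mathcal W$ lie in $\mathcal A_-$. Finally, $\Pi$ commutes with $\Lambda$ and is bounded on $H^1$: it removes the mean and equals $1-\nabla\Delta_{\rm Dir}^{-1}\operatorname{div}$ on the other modes. This proves (7).

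**Splitting.** Let $\Pi_c$ project onto the modes with $|k|=1$, and let $\Pi_s=1-\Pi_c$. We write
$$\eta=a\varphi+\varepsilon w,\qquad \Pi_cw=0,\qquad u=u_c+u_s .$$
Put $\mathcal I_1=D\mathcal I(0)\varphi$ and $L=(1-\Lambda)^2$. The first equation of (6) becomes
$$(1+\varepsilon\beta a\mathcal I_1)\dot u+\delta\mathcal S_0u+\varepsilon^{-1}\Gamma^*Lw=\Gamma^*F_0(a,\tau)+\mathcal R, \tag{8}$$
$$F_0=(\mu+f\cos\Omega\tau)a\varphi+a^2Q_2(\varphi)+\beta_0^2a^3\big[Q_3(\varphi;0)-K_3(\varphi)\big].$$

The remainder $\mathcal R\in\mathcal W$ is a smooth function of $(a,w,u,\varepsilon\dot u,\tau)\in\mathbb R\times X\times\mathcal V\times\mathcal W\times\mathbb R$, periodic in $\tau$. On bounded sets it is $O(\varepsilon_1)$, together with its first two derivatives. For the inertial term this holds because $\mathcal I(\zeta)-1-\alpha a\mathcal I_1=O(\varepsilon^2)$. The viscous and convective remainders are $O(\alpha)$. By (4), the pressure remainder is $O(\varepsilon+|\beta^2-\beta_0^2|+\beta^2\theta+\alpha^3/\varepsilon^2)=O(\varepsilon_1)$.

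By Section 3, $\Pi_cF_0=F\varphi$ with
$$F(a,\tau)=(\mu+f\cos\Omega\tau)a+\tfrac32a^2-\kappa a^3,\qquad\kappa=g_3\beta_0^2 .$$

**The peak equation.** The response of the critical mode follows from Lamb's calculation [14]. The solution of $(\lambda+\delta\mathcal S_0)u=\Gamma^*\varphi$ has
$$u_3=(c_1e^z+c_2e^{qz})\varphi,\qquad q^2=1+\lambda/\delta .$$
The stress conditions are $2c_1+(1+q^2)c_2=0$ and $\lambda c_1+2\delta(c_1+qc_2)=1$. They give
$$\Gamma u=\frac{\lambda}{Z(\lambda)}\,\varphi,\qquad Z(\lambda)=(\lambda+2\delta)^2-4\delta^{3/2}\sqrt{\lambda+\delta}. \tag{9}$$
If the small terms in (8) are dropped, the amplitude therefore obeys the *peak equation*
$$Za:=\ddot a+4\delta\dot a-\delta^{3/2}\mathcal Ma=F(a,\tau), \tag{10}$$
$$\mathcal Ma(\tau)=\frac2{\sqrt\pi}\int_0^\infty\big[a(\tau)-a(\tau-s)\big]e^{-\delta s}s^{-3/2}\,ds .$$
The memory term describes the diffusion of vorticity and is familiar from linear wave theory [15,16].

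### 4.2 Validity of the Peak Equation

For a small $\gamma\ge0$ and a function $g$ with values in a Hilbert space $Y$, put
$$|g|_{Y,\tau}=\sup_{s\le\tau}e^{-\gamma(\tau-s)}\|g\|_{L^2(s-1,s;Y)},\qquad [g]_{Y,\tau}=|g|_{Y,\tau}+|\dot g|_{Y,\tau}.$$
The index $Y$ is omitted for scalars. The unknowns are measured by
$$\|a\|_\tau=[a]_\tau+[\dot a]_\tau,\qquad \|u\|_\tau=[u]_{\mathcal V,\tau}+\varepsilon[\dot u]_{\mathcal W,\tau},\qquad \|w\|_\tau=[w]_{X,\tau}.$$
The index $\infty$ denotes the supremum over $\tau$, and "bounded" refers to these suprema. An estimate that holds for each $\tau$ also expresses causality and exponential loss of memory.

Let $a_*$ be a bounded solution of (10) on $\mathbb R$, and let $\mathcal L=Z-\partial_aF(a_*,\tau)$. We call $a_*$ *nondegenerate* if $\mathcal L$ is invertible on bounded functions, with $\|\mathcal L^{-1}g\|_\infty\le C|g|_\infty$. We call it *attracting* if, moreover, $\|\mathcal L^{-1}g\|_\tau\le C|g|_\tau$ for all $\tau$ and all sufficiently small $\gamma$.

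The term $\varepsilon\beta a\mathcal I_1\dot u$ in (8) is not a small perturbation, because $\dot u$ can be of order $1/\varepsilon$ for the fast modes. The following estimate includes it exactly. We write $\mathcal I_s=\Pi_s\mathcal I_1\Pi_s$.

**Lemma.** *Let $b(\tau)$ satisfy $|b|,|\dot b|\le b_0$. For small $\varepsilon$ and $\gamma$ and bounded $g=\Pi_sg$, the system*
$$(1+\varepsilon b\mathcal I_s)\dot u+\delta\mathcal S_0u+\varepsilon^{-1}\Gamma^*Lw=g,\qquad \varepsilon\dot w=\Gamma u \tag{11}$$
*has a unique bounded solution $(u,w)=\mathcal K[b]g$ in the range of $\Pi_s$. It satisfies*
$$\|u\|_\tau+\|w\|_\tau\le C[g]_{\mathcal W,\tau},$$
*where $C$ and the admissible $\gamma$ depend only on $b_0$ and $\delta$.*

*Proof.* The operator $\mathsf M=1+\varepsilon b\mathcal I_s$ is symmetric and close to the identity on $V$, $L^2$ and $V'$. As for damped wave equations, we add a cross term to the energy:
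$$\mathcal E=\tfrac12(\mathsf Mu,u)+\tfrac12(Lw,w)+c_0\varepsilon(\mathsf Mu,\Gamma^*w).$$
In its derivative the terms of order $1/\varepsilon$ cancel:
$$
\begin{aligned}
\dot{\mathcal E}={}&(g,u)-\delta(\mathcal S_0u,u)+\tfrac12\varepsilon\dot b(\mathcal I_su,u)\\
&+c_0\big\{\varepsilon(g-\delta\mathcal S_0u+\varepsilon\dot b\mathcal I_su,\Gamma^*w)-(Lw,\Lambda w)+(\mathsf Mu,\Gamma^*\Gamma u)\big\}.
\end{aligned}
$$
We have $L\ge c\Lambda^2$ for $|k|\ge\sqrt3$. Also $\|\Gamma^*w\|_V\le C\|w\|_{H^{3/2}}$ and $\|\Gamma^*\Gamma u\|_{L^2}\le C\|u\|_V$. For small $c_0$ and $\varepsilon$, the energy $\mathcal E$ is thus equivalent to $\|u\|_{L^2}^2+\|w\|_{H^1}^2$, and
$$\dot{\mathcal E}+c\big(\|u\|_V^2+\|w\|_{H^{3/2}}^2\big)\le C\|g\|_{V'}^2 .$$
We integrate this inequality from $-\infty$ and read off $\varepsilon\dot u$ from (11). For small $\gamma$ the result is
$$|u|_{V,\tau}+\varepsilon|\dot u|_{V',\tau}+|w|_{H^{3/2},\tau}\le C|g|_{V',\tau}. \tag{12}$$
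This gives uniqueness.

For existence, project (11) onto finitely many horizontal modes. The projected system is a standard linear parabolic problem. It has a bounded solution, obtained as a weak limit of solutions that start from zero at earlier and earlier times. Estimate (12) holds uniformly in the number of modes.

Apply $\Xi=(\ell+\Lambda)^2$ with a large constant $\ell$. The pair $(\Xi u,\Xi w)$ solves the same system with the right-hand side
$$\Xi g-\varepsilon b\,(\Xi\mathcal I_s\Xi^{-1}-\mathcal I_s)\,\Xi\dot u .$$
Up to projections that commute with $\Xi$, the operator $\mathcal I_s$ is a sum of multiplications by constant matrices times $e^{z\pm ik_i\cdot x}$. Each shifts the wave vector by a unit vector. Hence $\Xi\mathcal I_s\Xi^{-1}-\mathcal I_s$ has norm at most $C/\ell$ on $V'$. For a fixed large $\ell$, the extra term is absorbed by the second term of (12). This proves (12) with $\mathcal V,\mathcal W,X$ in place of $V,V',H^{3/2}$. We now let the number of modes tend to infinity.

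Finally, $(\dot u,\dot w)$ solves (11) with the right-hand side $\dot g-\varepsilon\dot b\mathcal I_s\dot u$, which has just been estimated. This step is justified by backward difference quotients. ∎

**Theorem 1.** *Let $a_*$ be a nondegenerate solution of (10). For sufficiently small $\varepsilon_1$, the full problem (2) has a solution for all times with*
$$\zeta=\alpha(a\varphi+\varepsilon w),\qquad \|a-a_*\|_\infty\le C\varepsilon_1,\qquad\|u\|_\infty+\|w\|_\infty\le C .$$
*The constant $C$ and the admissible $\varepsilon_1$ depend on $a_*$ only through bounds for $a_*$ and $\mathcal L^{-1}$. If $a_*$ has period $NT$, so has the solution.*

*If $a_*$ is attracting, the solution is asymptotically stable. That is, any solution given on a unit time interval, at a sufficiently small distance $d_0$ in the above norms on that interval, continues for all later times, and its distance after a time $\tau$ is at most $C_\varepsilon d_0e^{-\gamma\tau}$ with $\gamma>0$.*

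*Proof.* For the stability argument we add to $\mathcal R$ a given force $g$ with $[g]_{\mathcal W,\infty}\le\varepsilon$. Call a map *small* if its size and Lipschitz constant are $O(\varepsilon_1)$ on bounded sets, the Lipschitz estimate holding for each $\tau$. Since $H^1\subset L^\infty$ on unit time intervals, the chain rule shows that $\mathcal R$ is small in $[\cdot]_{\mathcal W,\tau}$.

*Reformulation.* Let $\mathcal G$ give the bounded solution of $\dot u+\delta\mathcal S_0u=r$ on the critical modes. The usual energy estimate yields $\|\mathcal Gr\|_\tau\le C[r]_{\mathcal W,\tau}$. The critical part of (8) reads
$$u_c=\mathcal G(F\,\Gamma^*\varphi)+r_c,\qquad r_c=\mathcal G\Pi_c\mathcal R-\varepsilon\beta\,\mathcal G(a\Pi_c\mathcal I_1\dot u). \tag{13}$$
With $y=a\Pi_c\mathcal I_1u$ we have
$$\mathcal G(a\Pi_c\mathcal I_1\dot u)=y-\mathcal G(\delta\mathcal S_0y+\dot a\,\Pi_c\mathcal I_1u).$$
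The right-hand side contains no $\dot u$, so $r_c$ is small.

Write $\Gamma r_c=r_0\varphi$ and $Z=Z_1\partial_\tau$. Here $Z_1$ is $\partial_\tau+4\delta$ plus a convolution whose kernel is bounded by $Cs^{-1/2}e^{-\delta s}$. Hence $|Z_1r|_\tau\le C[r]_\tau$ for $\gamma\le\delta/2$. By (9), $Z_1$ is the inverse of the convolution that maps $F$ to the coefficient of $\varphi$ in $\Gamma\mathcal G(F\Gamma^*\varphi)$. Given (13), the kinematic condition $\dot a\varphi=\Gamma u_c$ is thus equivalent to $Za=F+Z_1r_0$, that is, to
$$a=a_*+\mathcal L^{-1}\big\{F(a)-F(a_*)-\partial_aF(a_*)(a-a_*)+Z_1r_0\big\}. \tag{14}$$
The remaining equations are
$$(u_s,w)=\mathcal K[\beta a]\,\Pi_s\big(\Gamma^*F_0-\beta a\,\mathcal I_1\varepsilon\dot u_c+\mathcal R\big). \tag{15}$$

*Contraction.* The right-hand sides of (13)–(15) define a map of $U=(a,u_c,(u_s,w))$. We consider it on the set
$$\mathcal B:\qquad\|a-a_*\|_\infty\le d,\qquad\|u_c\|_\infty\le C_1,\qquad\|(u_s,w)\|_\infty\le C_2 .$$
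For the image, these three quantities are at most $Cd^2$, $C$ and $C(1+C_1)$, each up to $O(\varepsilon_1)$. Choose $d$ small, then $C_1$ large, then $C_2$ large. For small $\varepsilon_1$ the image satisfies the three bounds with a factor $1/2$ to spare.

If $(u,w)=\mathcal K[b']r$, then
$$(\mathcal K[b]-\mathcal K[b'])r=-\mathcal K[b]\big((b-b')\mathcal I_s\varepsilon\dot u\big).$$
So (15) is Lipschitz in $a$, uniformly in $\varepsilon$. Let $d_1,d_2,d_3$ be the distances between the three components of two points of $\mathcal B$. Up to $C\varepsilon_1(d_1+d_2+d_3)$, the distances between their images satisfy
$$d_1'\le\tfrac14d_1,\qquad d_2'\le Cd_1,\qquad d_3'\le C(d_1+d_2).$$
This system is triangular. For a small fixed $c$ and small $\varepsilon_1$, the map contracts the metric $d_1+cd_2+c^2d_3$ by a factor $1/2$.

Let $U_g$ be the fixed point. Then $U_0$ is the required solution, and (14) gives the error bound. Periodicity follows from uniqueness in $\mathcal B$.

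*Stability.* If $a_*$ is attracting, the contraction estimate holds for each $\tau$, with some $\gamma>0$. Therefore
$$\|U_g-U_{g'}\|_\tau\le C[g-g']_{\mathcal W,\tau}. \tag{16}$$
Let a solution on a unit interval, say $[0,1]$, differ from $U_0$ by $(\eta_1,u_1)$, of size $d_0$. Write $u_1=\Gamma^*\Lambda^{-1}\dot\eta_1+u_2$, so that $\Gamma u_2=0$. Extend $\eta_1$ and $u_2$ to compactly supported functions of $\tau$ by higher-order reflection and a cut-off, and define $u_1$ by the same formula. This preserves the kinematic condition.

For small $d_0$ the extended solution lies in $\mathcal B$. It equals $U_g$ for a compactly supported force $g$ of size $C_\varepsilon d_0$ that vanishes on $[0,1]$. Let $g'=g$ for $\tau\le0$ and $g'=0$ afterwards. By (16), $U_{g'}$ coincides with the given solution on $[0,1]$. It solves the full problem for $\tau\ge0$, and (16) gives $\|U_{g'}-U_0\|_\tau\le C_\varepsilon d_0e^{-\gamma\tau}$. ∎

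### 4.3 Results and Discussion

For $f=\delta=0$, Eq. (10) is the conservative oscillator $\ddot a=\mu a+\frac32a^2-\kappa a^3$. We consider two cases. In each, a saddle $a_s$ has an even homoclinic orbit $a_h$ that surrounds a centre, whose frequency is denoted by $\Omega_0$. Put
$$W_\infty(\Omega)=\int_{\mathbb R}(a_h^2-a_s^2)\cos\Omega\tau\,d\tau .$$

**Case A (small susceptibility).** Let $\beta_0>0$, $\mu>-9/(16\kappa)$ and $\mu\ne0$. Thus $B_0$ lies inside the hysteresis loop or above it. The centre is the stable peak. The saddle is the unstable peak for $\mu<0$ and the flat surface for $\mu>0$.

The energy integral shows that $y=a_h-a_s$ is a positive multiple of $1/(\cosh\lambda\tau-\cos b)$, for some $\lambda>0$ and $0<b<\pi$. Its Fourier transform $\hat y$ is a positive multiple of $\sinh((\pi-b)\Omega/\lambda)/\sinh(\pi\Omega/\lambda)$. Since $a_s\ge0$,
$$W_\infty=2a_s\hat y+\frac{\hat y*\hat y}{2\pi}>0 .$$

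**Case B (any susceptibility).** Let $\beta_0=0$ and $\mu=-1$. The centre is the flat surface, $\Omega_0=1$, $a_s=2/3$ and $y=-\operatorname{sech}^2(\tau/2)$. From $\frac32(a_h^2-a_s^2)=\ddot y+y$ we get
$$W_\infty=-\frac{8\pi\,\Omega(1-\Omega^2)}{3\sinh\pi\Omega}.$$

In both cases $W_\infty\neq0$ for $0\le\Omega<\Omega_0$.

Inside the homoclinic loop there are periodic orbits $a_E$ of energy $E$ and period $\mathcal T(E)$. We take them even, with $\tau=0$ at the turning point far from the saddle. Put
$$D(E)=\int_0^{\mathcal T}\dot a_E^2\,d\tau,\qquad W_N(E)=\int_0^{\mathcal T}a_E^2\cos\frac{2\pi N\tau}{\mathcal T}\,d\tau .$$
The functions $\mathcal T$ and $W_N$ are analytic. As the loop is approached, $\mathcal T\to\infty$ and $a_E\to a_h$. Since the saddle is hyperbolic, $|a_E-a_s|\le Ce^{-c|\tau|}$ for $|\tau|\le\mathcal T/2$. Replacing $a_E^2$ by $a_E^2-a_s^2$ and using dominated convergence, we find $W_N\to W_\infty(0)\ne0$. Thus $\mathcal T'$ and $W_N$ have only isolated zeros.

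The corresponding values $2\pi N/\mathcal T(E)$, $N\ge1$, form a countable set. We call $\Omega\in(0,\Omega_0)$ *admissible* if it is not in this set. For such $\Omega$ and every $N\ge1$ we can choose $E_N$ with $\mathcal T(E_N)=NT$, and then $\mathcal T'(E_N)W_N(E_N)\ne0$. Define
$$R_N=\frac{8D(E_N)}{\Omega\,|W_N(E_N)|}. \tag{17}$$
Again by dominated convergence, $R_N$ tends to $R_\infty=8\int\dot a_h^2\,d\tau/(\Omega|W_\infty(\Omega)|)$. In particular $\sup_NR_N<\infty$.

**Theorem 2.** *In Case A or B, let $\Omega$ be admissible.*

**(i) Subharmonics.** *Let $N\ge1$ and $R>R_N$. There is $f_0>0$ with the following property. For $0<f<f_0$, $0<\delta\le f/R$ and all sufficiently small $\varepsilon_1$, the full problem (2) has an asymptotically stable solution of least period $NT$. Its height is*
$$h=3\alpha\big[a_{E_N}(\tau-\tau_0)+O(f)\big]$$
*for some phase $\tau_0$.*

**(ii) Chaos.** *For every sufficiently small $f>0$ there are $n_0$ and $\delta_0>0$ with the following property. Let $0<\delta<\delta_0$ and let $\varepsilon_1$ be sufficiently small. Then for every sequence of integers $(m_i)_{i\in\mathbb Z}$ with $m_{i+1}-m_i\ge n_0$, the full problem has a solution with*
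$$h=3\alpha\Big[a_s+\sum_i\big(a_h(\tau-m_iT)-a_s\big)+O(f)\Big]\qquad\text{for all }\tau .$$

**(iii) Coexistence.** *For every $N_0$ there are parameters at which stable solutions of the least periods $T,2T,\dots,N_0T$ and all the solutions of (ii) exist together.*

*Proof.* By Theorem 1 it suffices to construct the corresponding solutions of (10). We use the classical methods of Melnikov [17,18]. The memory term needs separate treatment, above all for stability. In the first three steps, constants are independent of $f$ and $\delta$.

*Existence in (i).* Put $a=a_{E_N}(\tau-\tau_0)+\xi$, where $\xi$ is $NT$-periodic and orthogonal to $\dot a_{E_N}(\tau-\tau_0)$. This derivative spans the periodic kernel of the self-adjoint unperturbed linearization, because $\mathcal T'(E_N)\ne0$. The operator $\mathcal M:C^1\to C^0$ is bounded uniformly in $\delta$. A Lyapunov–Schmidt reduction therefore gives $\xi=O(f+\delta)$, continuous in $\tau_0$, and leaves the condition
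$$\tfrac12f\Omega W_N\sin\Omega\tau_0-4\delta D=O(f^2+\delta^{3/2}). \tag{18}$$
For $\delta\le f/R$ this reads $\sin\Omega\tau_0=\pm R_N\delta/f+O(f^{1/2})$. By the intermediate value theorem it has solutions with $\cos\Omega\tau_0$ of either sign, bounded away from zero. We choose the sign so that
$$m\,\mathcal T'(E_N)>0,\qquad m=-\tfrac12\Omega^2W_N\cos\Omega\tau_0. \tag{19}$$

The function $a_{E_N}$ is monotone on each half-period, so its first Fourier coefficient is nonzero. Every nearby $NT$-periodic function thus has least period $NT$.

*A comparison equation.* Let $p=\dot a$ for the solution just found. Then $\mathcal Lp=-f\Omega a\sin\Omega\tau$, and $p^2+\dot p^2$ is bounded below. For an arbitrary function $\xi$ define $\vartheta$ and $\varrho$ by
$$(\xi,\dot\xi)=\vartheta\,(p,\dot p)+\varrho\,\frac{(-\dot p,p)}{p^2+\dot p^2},\qquad\text{so that}\quad\varrho=p\dot\xi-\dot p\xi .$$
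In $\mathcal L$, replace $\mathcal M$ by the local operator $\mathcal M_0\xi=\vartheta\,\mathcal Mp$. The result $\mathcal L_0$ is an ordinary differential operator with $\mathcal L_0p=\mathcal Lp$. Its damping coefficient is $4\delta+O(\delta^{3/2})$. The equation $\mathcal L_0\xi=g$ becomes
$$
\begin{aligned}
\dot\vartheta&=O(f)\,\vartheta+\big(s_0(\tau)+O(f)\big)\varrho+O(1)\,g,\\
\dot\varrho&=f\Omega\,ap\sin(\Omega\tau)\,\vartheta+O(f)\,\varrho+pg,
\end{aligned}\tag{20}
$$
with $NT$-periodic coefficients. Here $s_0$ is the coefficient for $f=\delta=0$. In that case $\partial_Ea_E$ is a solution with $\varrho=1$, and it changes by $-\mathcal T'p$ in one period. Hence $\int_0^{NT}s_0\,d\tau=-\mathcal T'$.

In the variables $(\vartheta,\varrho/\sqrt f)$ the monodromy matrix is therefore
$$1+\sqrt f\begin{pmatrix}0&-\mathcal T'\\ m&0\end{pmatrix}+O(f).$$
By (19), its eigenvalues are non-real and conjugate, and its eigenvectors form a uniformly well-conditioned basis. By Liouville's formula both eigenvalues have modulus $\exp[-(2\delta+O(\delta^{3/2}))NT]$. The propagator over a time $s$ is thus bounded by $Ce^{-3\delta s/2}$ in these variables. For $0\le\gamma\le\delta$, this bound and (20) give, for the unique bounded solution,
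$$|\vartheta|_\tau\le Cf^{-1/2}\delta^{-1}|g|_\tau,\qquad |\varrho|_\tau+|\dot\varrho|_\tau+|\dot\vartheta|_\tau\le C\delta^{-1}|g|_\tau. \tag{21}$$

*Stability in (i).* We have
$$(\mathcal M-\mathcal M_0)\xi=\frac2{\sqrt\pi}\int_0^\infty\big[\vartheta(\tau)-\vartheta(\tau-s)\big]p(\tau-s)\frac{e^{-\delta s}}{s^{3/2}}\,ds-\mathcal M\Big(\frac{\varrho\,\dot p}{p^2+\dot p^2}\Big).$$
The square bracket has seminorm at most $e^{\gamma s}\min(2|\vartheta|_\tau,s|\dot\vartheta|_\tau)$. Minkowski's inequality and (21) give
$$|(\mathcal M-\mathcal M_0)\xi|_\tau\le C\big(|\vartheta|_\tau|\dot\vartheta|_\tau\big)^{1/2}+C[\varrho]_\tau\le Cf^{-1/4}\delta^{-1}|g|_\tau .$$
So $\delta^{3/2}(\mathcal M-\mathcal M_0)\mathcal L_0^{-1}$ has norm at most $C\delta^{1/2}f^{-1/4}\le Cf^{1/4}$ in every seminorm $|\cdot|_\tau$. A Neumann series inverts $\mathcal L=\mathcal L_0-\delta^{3/2}(\mathcal M-\mathcal M_0)$ and shows that $a$ is attracting.

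*Proof of (ii).* For $\delta=0$, Eq. (10) is an ordinary differential equation. Its Melnikov function $\frac12\Omega W_\infty(\Omega)\sin\Omega\tau_0$ has a simple zero at $\tau_0=0$. We use two standard results [18,19]:

- A simple zero yields, for small $f>0$, a transversal homoclinic orbit of the period map within $O(f)$ of $a_h$. Its closure is a hyperbolic set.
- Every sufficiently accurate pseudo-orbit in this set is shadowed, as closely as desired, by a true orbit. Along these orbits the linearized equation has an exponential dichotomy on $\mathbb R$ with uniform constants.

Joining long pieces of the homoclinic orbit gives the solutions of (ii) for $\delta=0$, provided $n_0$ is large. By the dichotomy they are uniformly nondegenerate. The operator $4\delta\partial_\tau-\delta^{3/2}\mathcal M$ has norm $O(\delta)$ from $\|\cdot\|_\infty$ to $|\cdot|_\infty$. For $\delta<\delta_0(f)$, the contraction principle therefore gives nearby solutions of (10), again uniformly nondegenerate. Theorem 1 applies to all of them with the same $\varepsilon_1$.

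*Proof of (iii).* Take $R>\sup_NR_N$. Choose $f$ small enough for (ii) and for (i) with $N=1,\dots,N_0$. Then choose $\delta<\min(\delta_0,f/R)$, and finally $\varepsilon_1$. ∎

In the units of Section 2, the condition $f/\delta>R_N$ means $\Delta B>\Delta B_N$, where
$$\Delta B_N=\frac{2\nu}{\omega}\;\frac{\int(dh/dt)^2\,dt}{\big|\int h^2\cos\omega t\,dt\big|}. \tag{22}$$
The integrals extend over one period of the free oscillation $h=3\alpha a_{E_N}$. For the peak equation this threshold is asymptotically sharp: if $f/\delta\le R<R_N$ and $\delta$ is small, (18) excludes $NT$-periodic solutions near the resonant orbit. The thresholds stay bounded as $N$ grows. In Case B, where $\varepsilon=2\sqrt{1-B_0}$ and $\int\dot a_h^2\,d\tau=8/15$, they tend to
$$\Delta B_\infty=\frac{2\varepsilon\nu\,\sinh\pi\Omega}{5\pi\,\Omega^2(1-\Omega^2)} .$$

Case A with $\mu>0$ is closest to the motion studied in [3,4]. For large $N$ the peak rises from an almost flat surface, reaches its maximum and collapses. It then remains almost flat for most of the $N$ driving periods. In [3,4] the collapse is ended by a cut-off or an impact. Here it results from a slow passage near the unstable flat state, so the hydrodynamic equations produce such motions without any special dissipation mechanism.

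By part (ii), the waiting times between successive eruptions of the peak can be any sequence of sufficiently large multiples of $T$. This gives uncountably many non-periodic motions. We do not claim that they form an attractor.

## 5. Summary

Period doubling, trebling and higher periods of a Rosensweig peak had been obtained from approximate oscillator models [3–5]. We have proved that the free-surface Navier–Stokes and magnetostatic equations themselves have asymptotically stable responses of every integer period, above the explicit thresholds (22). Any finite number of these responses can coexist with chaotic sequences of eruptions. The proof rests on the peak equation (10), whose mass, damping and force are all derived, and whose nondegenerate solutions are valid for all times.

The results are asymptotic. They require small slopes, small viscosity and an induction close to the critical one, and stability is proved within the hexagonal symmetry class. The vessel of [3] has no-slip walls, and its peaks are steep and strongly driven, so no quantitative agreement with that experiment is claimed. Theorem 1 holds for every fixed $f$ and $\delta$, however, and thus also applies to nondegenerate solutions of (10) outside the Melnikov regime. An experimental test of (22) would call for a fluid of low viscosity and low susceptibility, with little friction at the walls.
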